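\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
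\newcommand{\UU}{\mathcal U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bF}{\mathbf F}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Tb}{\overline T}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{assReg}{Assumption (Reg)}
\newtheorem*{assIrr}{Assumption (Irr)}

\begin{document}

\title{A Brill--Noether theorem for patched Selmer groups and the primality of $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deform the Selmer group of a $p$-adic Galois representation along tamely ramified characters and patch the deformations with an ultrafilter. Under residual irreducibility and mild further hypotheses, the resulting module has the geometry of the cokernel of a generic matrix: its proper Fitting ideals are all prime, of the expected height, with normal Cohen--Macaulay quotients. In core rank zero the patched algebraic $p$-adic $L$-function is therefore prime. If the Selmer module is not cyclic, the divisor class group of the zero locus of this function is infinite cyclic, and the Selmer module generates it. No Euler system is needed, and self-dual representations are allowed. For elliptic curves over $\Q$ we deduce the same statements for the analytic $p$-adic $L$-function.
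\end{abstract}

\tableofcontents

\section{Introduction}

An Iwasawa main conjecture identifies a $p$-adic $L$-function with the determinant of a matrix presenting a Selmer module. A determinant usually forgets most of a matrix. Refined Iwasawa theory asks how much of the module can nevertheless be recovered.

The usual answer passes through an Euler system. Its Kolyvagin derivatives give a sequence of ideals, which one compares with the higher Fitting ideals of the module \cite{MR04,Kur,BSS}. Angurel \cite{Ang} runs this argument directly over the Iwasawa algebra, using the ultraprimes of Sweeting \cite{Swe}. His method needs positive core rank. He raises the problem of core rank zero, which is the case in which a $p$-adic $L$-function is expected to exist.

Here we show that the determinant forgets nothing, apart from a transposition, once enough tame variables have been added. The reason is geometric. In the space of tame characters, the loci where the Selmer group jumps behave like the Brill--Noether loci in the Jacobian of a general curve, and the $L$-function plays the role of the theta function. Its zero locus is irreducible and normal, the singularities of this locus give the higher Fitting ideals, and its divisor class group gives the module.

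\subsection{Main results}

Let $p$ be an odd prime, $K$ a number field and $R$ a complete regular local ring with finite residue field $k$ of characteristic $p$. Examples are $k$, $\Z_p$ and Iwasawa algebras in any number of variables. Let $T$ be a Galois representation of $K$ over $R$. We suppose that its reduction $\Tb$ is absolutely irreducible, and that some element of $G_{K(\mu_{p^\infty})}$ fixes no non-zero vector of $\Tb$. Let $\FF$ be a cartesian Selmer structure (Definition \ref{def:cart}) of core rank $r\geq0$, and let $a$ be the minimal number of generators of
\[X=H^1_{\FF^*}(K,T^*)^\vee .\]

A \emph{horizontal extension} is a sequence of $(\Z/p^n)^m$-extensions of $K$, tamely ramified at a bounded number of suitable primes (Definition \ref{def:hor}). The Selmer modules over these fields patch to a module $\bX$ over
\[\RR=R[[S_1,\dots,S_m]],\qquad\text{with}\qquad \bX/(S_1,\dots,S_m)\bX\cong X .\]

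\begin{theorem}[Theorems \ref{th:ample} and \ref{th:BN}]\label{in:BN}
Every horizontal extension has an enlargement with the following property. For $0\leq i<a$, the ideal $\Fitt^i_\RR(\bX)$ is prime of height $(i+1)(i+1+r)$, and $\RR/\Fitt^i_\RR(\bX)$ is normal, Cohen--Macaulay and flat over $R$.
\end{theorem}

The extensions that we construct are called \emph{ample}. Ampleness depends only on the reductions of $T$ and $\FF$, and it is preserved by further enlargement.

For the next two theorems, fix an ample extension and let $r=0$. Then $\Fitt^0_\RR(\bX)$ has a generator $\LL$, the patched algebraic $p$-adic $L$-function.

\begin{theorem}[Theorem \ref{th:RK}]\label{in:RK}
If $X\neq0$, then $\LL$ is a prime element of $\RR$. For $i<a$ there is exactly one prime of height $(i+1)^2$ containing all partial derivatives of $\LL$ in $S_1,\dots,S_m$ of order at most $i$. Its image in $R$ is $\Fitt^i_R(X)$.
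\end{theorem}

\begin{theorem}[Theorem \ref{th:torelli}]\label{in:torelli}
If $X$ is not cyclic, then
\[\Cl\bigl(\RR/(\LL)\bigr)\cong\Z ,\]
and the two generators are the classes of $\bX$ and $\Ext^1_\RR(\bX,\RR)$. Moreover, let $P$ be any square matrix of size at least two, with entries in the maximal ideal of $\RR$ and determinant $\LL$. Then $P$ or its transpose presents $\bX$.
\end{theorem}

So the ideal $(\LL)$ determines $X$ up to isomorphism and transposition. An equivariant main conjecture for $(T,\FF)$ is on its face a statement about initial Fitting ideals, but it already contains the structure of the Selmer module. We carry out this deduction for elliptic curves.

\begin{theorem}[Theorem \ref{th:ec}]\label{in:ec}
Let $E/\Q$ be an elliptic curve and let $p\geq5$ satisfy (E1)--(E3) of \S\ref{sec:ec}. Let $\btheta\in\Lambda[[S_1,\dots,S_m]]$ be the patched analytic $p$-adic $L$-function of $E$ along a sufficiently large horizontal extension. If $\Sel_p(E/\Q)\neq0$, then $\btheta$ is prime. If $\dim\Sel_p(E/\Q)\geq2$, then its zero locus has divisor class group $\Z$, and the two generators specialise to $\Sel_{p^\infty}(E/\Q_\infty)^\vee$ and its Iwasawa adjoint.
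\end{theorem}

These results have three limitations. We prove no new case of a classical main conjecture, so for a general $T$ the theorems concern the algebraic $L$-function. The number $m$ comes from a noetherian induction and we give no bound for it. Finally, our hypotheses exclude the symmetric square of an elliptic curve, since every element of $G_{K(\mu_{p^\infty})}$ has a fixed vector there.

\subsection{Relation with the existing literature}

Higher Fitting ideals in core rank zero have been studied by means of Euler, Kolyvagin or bipartite systems in \cite{Kur,Ang25,DLV,KS0}. In that approach self-dual representations need separate treatment. Theorems \ref{in:BN}--\ref{in:torelli} use no special cohomology classes, make no distinction between self-dual and other representations, and have no error of finite index. Mazur and Rubin \cite{MR05} described the Selmer complex of an elliptic curve by a skew-Hermitian matrix. Theorem \ref{in:torelli} shows that, after patching, such a matrix is determined by its determinant up to equivalence and transposition. To our knowledge, the primality, the normality and the computation of the class group have not appeared before.

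Tame characters serve as Iwasawa variables in the horizontal $p$-adic $L$-functions of Kriz and Nordentoft \cite{KN}; see also \cite{HIT}. Our patching is a simple case of that in \cite{Swe,Ang}.

The closest precedent for our method is the tame deformation in the preprints \cite{OA}, which is explained by Burungale and Tian \cite{BT} and developed by Fan--Wan and Xu (see \cite[\S\S1.5, 1.7]{Xu}). There a Bockstein map is computed by evaluating a primitive of a cup product at a Frobenius element, and it is made generic with the help of commutators. Xu also uses a twisting variable to separate a representation from its dual. The computations of \S\S\ref{sec:comm}--\ref{sec:rec} follow these ideas, and we give full proofs in the form we need. The use of auxiliary primes in pairs goes back to Khare, Larsen and Ramakrishna \cite{KLR}.

In \cite{BT,Xu} the calculation gives one generic direction at one point. What is new here is that the whole family can be made versal outside a closed set of arbitrarily large codimension, and that this suffices to determine its global geometry. An exceptional set cannot be avoided: for an elliptic curve, self-duality prevents versality at the closed point as soon as $a\geq2$.

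The geometric models are the Gieseker--Petri theorem and the Riemann--Kempf singularity theorem \cite{ACGH}, and Frobenius's theorem on the linear maps preserving the determinant \cite{Fro}. No result of \cite{Ang} is used.

\subsection{Structure}

In \S\ref{sec:selmer} we construct the patched module and its presentation. In \S\ref{sec:alg} we study matrices which are versal outside a small set. In \S\ref{sec:ample} we construct the ample extensions. The general theorems are deduced in \S\ref{sec:main}, and \S\ref{sec:app} contains the applications.

\section{Patched Selmer groups}\label{sec:selmer}

\subsection{Cartesian Selmer structures and core rank}

\begin{notation}
We fix an odd prime $p$, a number field $K$ and a non-principal ultrafilter $\UU$ on the positive integers. We write $M^*=\Hom(M,\mu_{p^\infty})$ for the Cartier dual and $M^\vee$ for the Pontryagin dual.
\end{notation}

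\begin{assReg}
The ring $(R,\m)$ is a complete regular noetherian local ring with finite residue field $k$ of characteristic $p$. The module $T$ is free of finite rank over $R$ and has a continuous action of $G_K$. This action is unramified outside a finite set $\Sigma$ containing the places above $p$ and $\infty$. We put $\Tb=T/\m T$.
\end{assReg}

\begin{assIrr}\leavevmode
\begin{itemize}
\item[(T1)] $\Tb$ is an absolutely irreducible $k[G_K]$-module.
\item[(T2)] There is $\tau\in G_{K(\mu_{p^\infty})}$ such that $\tau-1$ is invertible on $\Tb$.
\end{itemize}
\end{assIrr}

Both assumptions are in force throughout, and we fix such a $\tau$.

\begin{definition}
A prime $q\notin\Sigma$ is \emph{silent} if $\mathrm Nq\equiv1\pmod p$ and $\Frob_q-1$ is invertible on $\Tb$. A finite abelian $p$-extension $F/K$ is \emph{admissible} if the places of $\Sigma$ split completely in it, its ramified primes are silent, and their inertia groups generate $\Gal(F/K)$.
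\end{definition}

If $q$ is silent, local duality and the Euler characteristic formula give $H^j(K_q,\Tb)=0$ for all $j$. The same then holds for every finite module which is a successive extension of copies of $\Tb$, and for its Cartier dual.

\begin{definition}\label{def:cart}
A \emph{cartesian Selmer structure} $\FF$ consists, for each finite $v\in\Sigma$, of a bounded complex $U_v$ of finite free $R$-modules and a map from $U_v$ to the complex $C^\bullet(K_v,T)$ of continuous cochains. We require that $H^j(U_v\otimes k)=0$ for $j\neq0,1$, and that
\[H^j(U_v\otimes k)\to H^j(K_v,\Tb)\]
is bijective for $j=0$ and injective for $j=1$.
\end{definition}

\begin{example}\label{ex:cart}\leavevmode
\begin{enumerate}
\item[(a)] Let $T^+\subset T$ be a $G_{K_v}$-stable $R$-direct summand with $H^0(K_v,\Tb/\Tb^+)=0$ and $H^2(K_v,\Tb^+)=0$. A finite free model of $C^\bullet(K_v,T^+)$ is cartesian.
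\item[(b)] Let $v\nmid p$ and $T=T_0\otimes_{\Z_p}R(\eta)$, where $\eta:G_K\to1+\m$ is unramified at $v$. Suppose that the Tamagawa group $H^1(I_v,T_0)_{\mathrm{tors}}^{\Frob_v=1}$ vanishes. Then $U_v=[T^{I_v}\xrightarrow{\Frob_v-1}T^{I_v}]$ is cartesian. Indeed, $\Frob_v-1$ is bijective on the cokernel $H^1(I_v,T_0)[p]\otimes k$ of $T^{I_v}\otimes k\hookrightarrow\Tb^{I_v}$, so $U_v\otimes k$ computes the unramified cohomology of $\Tb$.
\end{enumerate}
\end{example}

\begin{remark}
In \cite{Ang} a local condition is called cartesian when the quotient by it is torsion-free. We need a notion which is stable under all changes of coefficients, and torsion-freeness is not. For example, over $\Lambda=\Z_p[[Y]]$ the map $(p,Y):\Lambda\to\Lambda^2$ has torsion-free cokernel but vanishes modulo the maximal ideal.
\end{remark}

Let $F/K$ be admissible with group $G$. For a local $R[G]$-algebra $B$ of finite cardinality, let $T_B$ be $T\otimes_RB$ twisted by the character $G_K\to G\to B^\times$. The twist is trivial at each $v\in\Sigma$, so the image of $H^1(U_v\otimes B)$ is a local condition for $T_B$. At the primes ramified in $F$ the local cohomology vanishes. At the other primes we impose the unramified condition. This defines $H^1_\FF(K,T_B)$, and the orthogonal conditions define $H^1_{\FF^*}(K,T_B^*)$. We put
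\[X_F=\varprojlim_B H^1_{\FF^*}(K,T_B^*)^\vee,\qquad X=X_K,\]
where $B$ runs over the finite quotients of $R[G]$. By Shapiro's lemma, $X_F$ is the Pontryagin dual of the Selmer group of $T^*$ over $F$.

\begin{definition}
Put $a=\dim_kH^1_{\FF^*}(K,\Tb^*)$ and $b=\dim_kH^1_\FF(K,\Tb)$. The \emph{core rank} is $r=b-a$. We assume throughout that $r\geq0$.
\end{definition}

\begin{proposition}\label{prop:pres}
There is an $a\times b$ matrix $A_F$, with entries in the maximal ideal of $R[G]$, and there are isomorphisms, natural in $B$,
\[\ker(A_F\otimes B)\cong H^1_\FF(K,T_B),\qquad\coker(A_F\otimes B)\cong H^1_{\FF^*}(K,T_B^*)^\vee.\]
In particular $X_F\cong\coker A_F$.
\end{proposition}

\begin{proof}
Let $C$ be the Selmer complex \cite[\S6.1]{Nek} of the twist of $T\otimes R[G]$, with the local conditions $U_v\otimes R[G]$. As $p$ is odd, the local and global cochain complexes are perfect and commute with derived change of coefficients \cite[Proposition 1.6.5]{FK}. Hence $C$ is perfect, and $C_B=C\otimes^{\mathbf L}B$ is the Selmer complex of $T_B$.

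By d\'evissage, $U_v\otimes B\to C^\bullet(K_v,T_B)$ is bijective on $H^0$ and injective on $H^1$, and its source has no other cohomology. By local duality the orthogonal local condition has the same three properties. The long exact sequence of the cone gives $H^0(C_B)=H^0(K,T_B)$ and $H^1(C_B)=H^1_\FF(K,T_B)$. Poitou--Tate duality \cite[\S6.3]{Nek} then gives
\[H^2(C_B)=H^1_{\FF^*}(K,T_B^*)^\vee,\qquad H^3(C_B)=H^0(K,T_B^*)^\vee.\]
The groups in degrees $0$ and $3$ vanish by (T2). Taking $B=k$, we see that the minimal model of $C$ is $[R[G]^b\to R[G]^a]$, in degrees $1$ and $2$.
\end{proof}

\subsection{Horizontal extensions}

\begin{definition}\label{def:hor}
A \emph{horizontal extension} of rank $m\geq0$ is a sequence $\bF=(F_n)_{n\geq1}$ of admissible extensions, with isomorphisms $\Gal(F_n/K)\cong(\Z/p^n)^m$, such that the number of primes ramified in $F_n$ is bounded. An \emph{enlargement} of $\bF$ is a horizontal extension $\bF'$ such that $F_n\subset F_n'$ and restriction is the projection onto the first $m$ coordinates.
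\end{definition}

In the language of \cite{Swe,Ang}, this is a $\Z_p^m$-extension ramified at finitely many ultraprimes.

Let $\RR=R[[S_1,\dots,S_m]]$. We map it onto $R[\Gal(F_n/K)]$ by sending $1+S_j$ to the $j$th basis element. Every finite $\RR$-algebra is an algebra over this quotient for all large $n$. A sequence of elements of the rings $R[\Gal(F_n/K)]$ has a limit along $\UU$ in the compact ring $\RR$, which does not depend on the choice of lifts.

\begin{definition}
The \emph{patched Selmer module} is
\[\bX=\varprojlim_B\ \UU_n\bigl(X_{F_n}\otimes_\RR B\bigr),\]
where $B$ runs over the finite quotients of $\RR$ and $\UU_n$ denotes the ultraproduct. The \emph{patched matrix} is $A=\lim_\UU A_{F_n}$.
\end{definition}

For each finite local $\RR$-algebra $B$ we have
\begin{equation}\label{eq:patch}
A\otimes B=A_{F_n}\otimes B\quad\text{for $\UU$-many $n$.}
\end{equation}
Hence $\bX\cong\coker A$. The description by Selmer groups shows that the formation of $\bX$ commutes with passage to quotients of $R$, and that $\bX/(S_1,\dots,S_m)\bX\cong X$. It also shows that the patched module of an enlargement gives back $\bX$ when the new variables are set to zero.

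\section{Algebraic preliminaries}\label{sec:alg}

In this section $A$ is any $a\times b$ matrix with entries in the maximal ideal of $\RR$, where $b=a+r$ and $r\geq0$. We write $\bX=\coker A$ and $\partial_j=\partial/\partial S_j$. The ideal $\Fitt^i(\bX)$ is generated by the minors of $A$ of size $a-i$. We put
\[h_i=(i+1)(i+1+r).\]

\subsection{Versal matrices}

\begin{definition}
Let $\p$ be a prime of $\RR$, and let $A(\p)$ be the image of $A$ over its residue field $\kappa(\p)$. The \emph{corank} at $\p$ is $\dim\coker A(\p)$. The \emph{Petri map} at $\p$ is
\[\kappa(\p)^m\to\Hom\bigl(\ker A(\p),\coker A(\p)\bigr),\qquad c\mapsto\sum_jc_j\,\partial_jA.\]
We say that $A$ is \emph{versal} at $\p$ if this map is surjective. The set of primes where $A$ is not versal is denoted by $\NN(A)$. The empty set has infinite codimension.
\end{definition}

\begin{lemma}\label{lem:N}\leavevmode
\begin{enumerate}
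\item[(i)] $\NN(A)$ is closed, and depends only on $a$, $b$ and the isomorphism class of $\bX$.
\item[(ii)] $\codim\NN(A)\geq\codim\NN(A\otimes_Rk)$.
\item[(iii)] Let $A'$ be an $a\times b$ matrix over $\RR[[S_1',\dots,S_d']]$ whose value at $S'=0$ presents $\bX$. Then $\NN(A')\cap\Spec\RR\subset\NN(A)$ and $\codim\NN(A')\geq\codim\NN(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cokernel of the Petri map is the fibre at $\p$ of the module
\[M_{a\times b}(\RR)\Big/\Bigl(M_a(\RR)A+AM_b(\RR)+\sum_j\RR\,\partial_jA\Bigr),\]
so $\NN(A)$ is the support of this module. By the Leibniz rule, equivalent matrices give isomorphic modules. Over a local ring, two matrices of the same size with isomorphic cokernels are equivalent. This proves (i).

The module above commutes with $R\to k$. The module for $A'$ becomes a quotient of the one for $A$ on setting $S'=0$. The inequalities follow because cutting a closed subset of a local scheme by $d$ elements of the maximal ideal lowers its dimension by at most $d$.
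\end{proof}

\begin{lemma}\label{lem:form}
Suppose that $A$ is versal at $\p$, of corank $t$. Over $\RR_\p$ it is equivalent to $\diag(1_{a-t},Y)$, where $Y=(y_{ij})$ is a $t\times(t+r)$ matrix whose entries are part of a regular system of parameters. There are derivations $D_{ij}\in\sum_l\RR_\p\partial_l$ such that $D_{ij}$ sends $y_{ij}$ to $1$ and the other entries to $0$. In particular, $\p$ has height at least $t(t+r)$.
\end{lemma}

\begin{proof}
Row and column operations give this shape with $y_{ij}\in\p\RR_\p$. Versality says that the Jacobian $(\partial_ly_{ij})$ has rank $t(t+r)$ modulo $\p$, and this provides the $D_{ij}$. A derivation maps $\p^2\RR_\p$ into $\p\RR_\p$. Hence the $y_{ij}$ are linearly independent in $\p\RR_\p/\p^2\RR_\p$.
\end{proof}

\subsection{Fitting ideals}

We use two classical theorems. For $i<a$, every minimal prime of $\Fitt^i(\bX)$ has height at most $h_i$ \cite{EN}. If this ideal has height exactly $h_i$, then $\RR/\Fitt^i(\bX)$ is Cohen--Macaulay \cite{HE}.

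For an ideal $I$, let $\DD(I)$ be the ideal generated by $I$ and all $\partial_jf$ with $f\in I$. This operation commutes with localisation.

\begin{proposition}\label{prop:fitt}
Suppose that $\codim\NN(A)>h_a$, and let $0\leq i<a$.
\begin{enumerate}
\item[(i)] $\Fitt^i(\bX)$ is a prime of height $h_i$, with normal Cohen--Macaulay quotient.
\item[(ii)] It is the only prime of height at most $h_i$ containing $\DD^i(\Fitt^0(\bX))$. No prime of height at most $h_a$ contains $\DD^a(\Fitt^0(\bX))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\p\supset\Fitt^i(\bX)$ have height at most $h_i+1$. Then $A$ is versal at $\p$, of some corank $t\geq i+1$. Lemma \ref{lem:form} gives $t(t+r)\leq h_i+1<h_{i+1}$, so $t=i+1$. Thus $\Fitt^i(\bX)_\p$ is generated by the $h_i$ entries of $Y$. It follows that $\p$ has height at least $h_i$, and that $\RR/\Fitt^i(\bX)$ is regular at $\p$.

This applies to every minimal prime, so the ideal has height $h_i$ and the quotient is Cohen--Macaulay. The quotient is also regular in codimension one, so it is normal by Serre's criterion. A normal local ring is a domain. This proves (i).

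For every $i\geq0$, the Laplace expansion gives $\DD(\Fitt^i(\bX))\subset\Fitt^{i+1}(\bX)$. At a versal prime of corank $t$ this is an equality. Indeed, for $i\geq t$ both sides are the unit ideal. For $i<t$, each minor of $Y$ of size $t-i-1$ is obtained, up to sign, by applying one of the derivations of Lemma \ref{lem:form} to a minor of size $t-i$. Hence $\DD^i(\Fitt^0(\bX))$ and $\Fitt^i(\bX)$ agree outside $\NN(A)$, and (ii) follows from (i).
\end{proof}

\subsection{Divisor classes}

We regard the divisor class group of a normal noetherian domain as the group of isomorphism classes of reflexive modules of rank one. The next lemma is well known.

\begin{lemma}\label{lem:node}
Let $Y$ be a $2\times2$ matrix whose entries form a regular system of parameters of a regular local ring $V$ of dimension four. Then $\OO=V/(\det Y)$ has class group $\Z$, generated by $\coker Y$.
\end{lemma}

\begin{proof}
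Let $W$ be the blow-up of the closed point of $\Spec\OO$. Its exceptional divisor is the quadric $Q=\mathbb P^1\times\mathbb P^1$, with conormal bundle $\OO_Q(1,1)$. So $W$ is regular, and the hypersurface $\OO$ is normal.

We have $H^1(Q,\OO_Q(j,j))=0$ for $j\geq1$. By the theorem on formal functions, a nowhere vanishing section over $Q$ of a line bundle on $W$ therefore extends to $W$. The extension vanishes nowhere, since every closed point of $W$ lies in $Q$. Hence $\Pic W$ injects into $\Pic Q=\Z^2$, and $\Cl(\OO)=\Pic W/\Z[Q]$ injects into $\Z^2/\Z(1,1)$.

Finally, $\coker Y$ is isomorphic to the ideal $(y_{11},y_{21})$. The strict transform of its zero locus meets $Q$ in a line of one ruling, which generates $\Z^2/\Z(1,1)$.
\end{proof}

\begin{proposition}\label{prop:cl}
Let $r=0$ and $a\geq1$, and suppose that $\codim\NN(A)>h_a$. Put $\LL=\det A$ and $Z=\RR/(\LL)$.
\begin{enumerate}
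\item[(i)] If $a=1$, then $\Cl(Z)=0$. If $a\geq2$, then $\Cl(Z)\cong\Z$, and its generators are $\coker A$ and $\coker A^{\mathsf t}$.
\item[(ii)] Let $P$ be a square matrix of size at least two, with entries in the maximal ideal, such that $(\det P)=(\LL)$. Then $a\geq2$, and $\coker P$ is isomorphic to $\coker A$ or to $\coker A^{\mathsf t}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:fitt}, $Z$ is a normal domain. Consider any square matrix whose determinant generates $(\LL)$. Its cokernel is killed by $\LL$, has projective dimension one over $\RR$, and has length one at $(\LL)$. It is therefore a maximal Cohen--Macaulay $Z$-module of rank one, and in particular it is reflexive.

If $a\geq2$, let $\xi=\Fitt^1(\bX)$, which is a prime of height four. Since $h_a\geq4$, the matrix $A$ is versal at every point of $\Spec Z$ of codimension at most three. At such a point, either the corank is one and $Z$ is regular, or the point is $\xi$.

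Let $M$ be a reflexive module of rank one, and if $a\geq2$ suppose that $M_\xi$ is free. We claim that $M$ is free. If not, let $\mathfrak q$ be minimal among the primes where it is not free. By the previous paragraph, $\dim Z_{\mathfrak q}\geq4$. On the punctured spectrum of a local complete intersection of dimension at least four, every line bundle is trivial \cite[Exp.~XI, Th\'eor\`eme 3.13]{SGA2}. Being reflexive, $M_{\mathfrak q}$ is the module of sections of its restriction to the punctured spectrum. So it is free, a contradiction.

This settles the case $a=1$. For $a\geq2$ it shows that $\Cl(Z)\to\Cl(Z_\xi)$ is injective. By Lemmas \ref{lem:form} and \ref{lem:node}, the target is infinite cyclic and is generated by $\bX_\xi$. The inverse of the class of $\bX$ is that of
\[\Hom_Z(\bX,Z)\cong\Ext^1_\RR(\bX,\RR)\cong\coker A^{\mathsf t}.\]
This proves (i).

In (ii), $\coker P$ needs at least two generators, so its class is non-zero. Hence $a\geq2$, and $(\coker P)_\xi$ is not cyclic. Its minimal presentation over $\RR_\xi$ is thus a square matrix $Y'$ of size at least two with entries in $\xi\RR_\xi$. Its determinant is a unit times $y_{11}y_{22}-y_{12}y_{21}$, which has order two, so $Y'$ has size two. The initial form of the determinant defines a smooth quadric in $\mathbb P^3$, so the four entries of $Y'$ are linearly independent modulo $\xi^2\RR_\xi$. By Lemma \ref{lem:node}, $\coker P$ generates $\Cl(Z_\xi)=\Cl(Z)$, and we conclude by (i).
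\end{proof}

\section{Ample extensions}\label{sec:ample}

We now show that the hypothesis $\codim\NN(A)>h_a$ can be achieved for the patched matrix. Until Theorem \ref{th:ample} we take $R=k$.

\subsection{Chebotarev density theorem}

Fix an isomorphism $\iota:\mu_{p^\infty}\cong\Q_p/\Z_p$ of abelian groups. When we prescribe the Frobenius element of a prime, we also choose a decomposition group realising it.

\begin{lemma}\label{lem:pair}
Let $n\geq1$, let $\Sigma'\supset\Sigma$ be finite, and let $L/K$ be a finite Galois extension. Let $\gamma$ be a commutator of two elements of $G_{K(\Tb,\mu_{p^n})}$. There are distinct silent primes $q,q'\notin\Sigma'$, unramified in $L$, with Frobenius elements $\tau$ and $\gamma\tau$ in $\Gal(L/K)$, and a character $\chi:G_K\to\Z/p^n$ with the following properties.
\begin{enumerate}
\item[(i)] $\chi$ is trivial on the decomposition groups at $\Sigma'$, is unramified outside $\{q,q'\}$, and is surjective on the inertia group at $q$.
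\item[(ii)] For unramified classes $\varphi\in H^1(K_q,\mu_p)$ and $\varphi'\in H^1(K_{q'},\mu_p)$,
\[\inv_q(\chi\cup\varphi)=\iota\varphi(\Frob_q),\qquad\inv_{q'}(\chi\cup\varphi')=-\iota\varphi'(\Frob_{q'}).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $L$ so that it contains $K(\Tb,\mu_{p^n})$ and splits every class in the finite group $H^1(K^{\Sigma'}/K,\mu_{p^n})$. Choose $q$ and $q'$ by the Chebotarev density theorem. They are silent by (T2).

The formulae in (ii), with $\mu_{p^n}$ in place of $\mu_p$, define functionals on the unramified cohomology at $q$ and $q'$. By local duality these are elements of order $p^n$ in the singular quotients of $H^1(K_q,\Z/p^n)$ and $H^1(K_{q'},\Z/p^n)$. A class $\varphi\in H^1(K^{\Sigma'}/K,\mu_{p^n})$ restricts to a homomorphism on $G_{K(\mu_{p^n})}$, so $\varphi(\gamma\tau)=\varphi(\tau)$. The sum of the two functionals therefore vanishes on this global group. By global duality \cite[Theorem 2.3.4]{MR04}, the two singular classes come from a character which is trivial at $\Sigma'$ and unramified outside $\{q,q'\}$.
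\end{proof}

\begin{remark}\label{rem:enlarge}
Suppose that $F$ is admissible and that $\Sigma'$ contains its ramified primes. Then the compositum of $F$ and the field cut out by $\chi$ is admissible, with group $\Gal(F/K)\times\Z/p^n$. Taking $\gamma=1$, we see that every horizontal extension has enlargements of any larger rank.
\end{remark}

\subsection{Cocycles and commutators}\label{sec:comm}

\begin{notation}\label{not:M}
Let $k'/k$ be a finite extension and let $B=k'[[u]]/(u^N)$. Let $F$ be admissible and let $\psi:\Gal(F/K)\to1+uB$ be a character. Put $M=\Tb\otimes_kB(\psi)$ and $B(1)=B\otimes_{\F_p}\mu_p$. A generator of the $B$-module $\Hom(B,\F_p)$ identifies $M^*$ with $\Hom_B(M,B(1))$, and we write $\langle\ ,\ \rangle$ for the resulting pairing.

Fix $n\geq1$, and let $H\subset G_K$ be the subgroup acting trivially on $M$ and on $\mu_{p^n}$. Let $x_1,\dots,x_s$ be cocycles representing $B$-linearly independent classes in $H^1_\FF(K,M)$. Let $y_1,\dots,y_t$ be cocycles representing $B$-linearly independent classes in $H^1_{\FF^*}(K,M^*)$. For $\sigma,\rho\in H$ put
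\[\omega(\sigma,\rho)=\Bigl(\langle x_i(\rho),y_j(\sigma)\rangle-\langle x_i(\sigma),y_j(\rho)\rangle\Bigr)_{i,j}\in B(1)^{st}.\]
\end{notation}

\begin{lemma}\label{lem:span}
Suppose that $\psi$ takes a value $\lambda$ with $(\lambda-1)B=u^eB$. Then there are $st$ pairs $(\sigma_l,\rho_l)$ such that the $B$-span of the $\omega(\sigma_l,\rho_l)$ contains $u^{3e}B(1)^{st}$.
\end{lemma}

\begin{proof}
The group $\Gal(F/K)$ is generated by inertia groups outside $\Sigma$. Hence there is $z\in G_K$ which acts trivially on $\Tb$ and $\mu_{p^n}$ and has $\psi(z)=\lambda$. It acts on $M$ by $\lambda$ and on $M^*$ by $\lambda^{-1}$, and it is central in $G_K/H$. By Sah's lemma, $u^e$ kills $H^1(G_K/H,M)$ and $H^1(G_K/H,M^*)$.

The $B$-span of the vectors $(x_i(\rho))_i$, for $\rho\in H$, is a $G_K$-stable submodule of $M^s$. By (T1), Burnside's theorem and Nakayama's lemma, $B[G_K]$ surjects onto $\End_B(M)$. So this span is $M\otimes_BW$ for a submodule $W\subset B^s$. If $c\in B^s$ is orthogonal to $W$, then $\sum c_ix_i$ vanishes on $H$. Its class is therefore killed by $u^e$, and linear independence gives $u^ec=0$. As $B$ is self-injective,
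\[W=W^{\perp\perp}\supset u^eB^s.\]
In the same way, the span of the vectors $(y_j(\sigma))_j$ contains $u^e(M^*)^t$.

Conjugation by $z$ separates the two terms of $\omega$:
\[\omega(\sigma,z\rho z^{-1})-\lambda^{-1}\omega(\sigma,\rho)=(\lambda-\lambda^{-1})\bigl(\langle x_i(\rho),y_j(\sigma)\rangle\bigr)_{i,j}.\]
Since $p$ is odd, $\lambda-\lambda^{-1}$ generates $u^eB$. By bilinearity, the span of all values of $\omega$ contains $u^{3e}B(1)^{st}$. A submodule of $B^{st}$ needs at most $st$ generators, and by Nakayama's lemma these can be selected from any generating set.
\end{proof}

\subsection{Global reciprocity}\label{sec:rec}

Let $B[\varepsilon]$ be the ring of dual numbers over $B$. For a homomorphism $\chi:G_K\to B$, let $M_\chi$ be $M\otimes_BB[\varepsilon]$ twisted by the character $1+\varepsilon\chi$.

\begin{proposition}\label{prop:rec}
Keep Notation \ref{not:M}, and let $(\sigma_l,\rho_l)$, for $1\leq l\leq d$, be pairs of elements of $H$. There are characters $\chi_1,\dots,\chi_d:G_K\to\Z/p^n$ with the following properties.
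\begin{enumerate}
\item[(i)] Together with $F$, they cut out an admissible extension with group $\Gal(F/K)\times(\Z/p^n)^d$ and with $2d$ new ramified primes.
\item[(ii)] Let $\beta,c_1,\dots,c_d\in B$ and $\chi=\sum_lc_l\chi_l$. If every $\beta x_i$ lifts to $H^1_\FF(K,M_\chi)$, then
\[\beta\sum_lc_l\,\omega(\sigma_l,\rho_l)=0.\]
\end{enumerate}
\end{proposition}

\begin{proof}
The local conditions for $M$ and $M^*$ are orthogonal $B$-submodules, so $x_i\cup y_j\in H^2(K,B(1))$ is trivial at every place. By the Hasse principle for the Brauer group, there are continuous cochains $w_{ij}:G_K\to B(1)$ with $dw_{ij}=x_i\cup y_j$.

Choose a finite Galois extension $L/K$, containing $F(\Tb,\mu_{p^n})$, through which all the $x_i$, $y_j$ and $w_{ij}$ factor. Let $\Sigma_0$ consist of $\Sigma$ and the primes ramified in $L$. Apply Lemma \ref{lem:pair} successively to $\gamma_l=\sigma_l\rho_l\sigma_l^{-1}\rho_l^{-1}$, taking for $\Sigma'$ the union of $\Sigma_0$ and the primes already chosen. This gives $q_l$, $q_l'$ and $\chi_l$, and (i) holds by Remark \ref{rem:enlarge}.

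For (ii), fix $i$ and $j$, and write $x=\beta x_i$, $y=y_j$ and $w=\beta w_{ij}$. After a change by a coboundary, the lift of $x$ is represented by a cocycle $x+\varepsilon x'$. The cocycle relation reads $dx'=-\chi\cup x$. Hence
\[\zeta=x'\cup y-\chi\cup w\]
is a $2$-cocycle with values in $B(1)$, and its local invariants sum to zero. We compute them, extending $\inv_v$ and $\iota$ linearly over $B$.

At $v\in\Sigma_0$ the character $\chi$ is locally trivial. So $x'$ restricts to a cocycle satisfying the local condition, and $\inv_v\zeta=\inv_v(x'\cup y)=0$. At a prime outside $\Sigma_0$ and different from all $q_l$ and $q_l'$, every cochain involved is unramified, and again the invariant is zero.

Now let $v$ be $q_l$ or $q_l'$, and write $\gamma=\gamma_l$. The cocycles $x$ and $y$ are homomorphisms on $H$, so $x(\gamma)=0$ and $y(\gamma)=0$. Therefore $x(\gamma\tau)=x(\tau)$ and $y(\gamma\tau)=y(\tau)$. On the decomposition groups at both primes we thus have $y=d\eta$, with the same element $\eta=(\tau-1)^{-1}y(\tau)$ of $M^*$. There
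\[d(x'\cup\eta)=-\chi\cup x\cup\eta-x'\cup y,\]
so $\zeta$ is locally cohomologous to $-\chi\cup\varphi$, where $\varphi=w+x\cup\eta$. The restriction of $\varphi$ to either decomposition group is an unramified cocycle. The characters $\chi_{l'}$ with $l'\neq l$ are unramified at $v$ and contribute nothing. By Lemma \ref{lem:pair}(ii),
\[\inv_{q_l}\zeta+\inv_{q_l'}\zeta=c_l\,\iota\bigl(\varphi(\gamma\tau)-\varphi(\tau)\bigr)=c_l\,\iota\bigl(w(\gamma\tau)-w(\tau)\bigr).\]

For $g\in H$ and $h\in G_K$, the equation $dw=x\cup y$ says that
\[w(gh)=w(g)+w(h)-\langle x(g),y(h)\rangle.\]
In particular $w(\gamma h)=w(\gamma)+w(h)$. Taking $h=\tau$ and $h=\rho_l\sigma_l$, we find
\[w(\gamma\tau)-w(\tau)=w(\gamma)=w(\sigma_l\rho_l)-w(\rho_l\sigma_l)=\beta\,\omega(\sigma_l,\rho_l)_{ij}.\]
Summing over $l$ proves (ii).
\end{proof}

\subsection{Versality in large codimension}

\begin{proposition}\label{prop:point}
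Let $\bF$ be a horizontal extension, and let $\p$ be a prime of $\RR=k[[S_1,\dots,S_m]]$ with $\dim\RR/\p=1$. Then $\bF$ has an enlargement whose patched matrix is versal at the prime generated by $\p$ and the new variables.
\end{proposition}

\begin{proof}
The normalisation of $\RR/\p$ is a ring $\OO=k'[[u]]$ with $k'/k$ finite. Let $\pi:\RR\to\OO$ be the natural map. Some $\pi(S_j)$ is non-zero; let $e$ be its valuation. In suitable bases,
\[\pi(A)=\begin{pmatrix}D&0\\0&0\end{pmatrix},\]
where $D$ is diagonal with non-zero diagonal entries and the last block has size $t\times s$. If $st=0$ there is nothing to prove. Otherwise, choose $f$ such that the diagonal entries of $D$ divide $u^f$, and put
\[N=3e+f+1,\qquad B=\OO/(u^N).\]

By \eqref{eq:patch} and Proposition \ref{prop:pres}, for $\UU$-many $n$ we are in the situation of Notation \ref{not:M} with $F=F_n$. Indeed, the two Selmer groups contain free $B$-modules of ranks $s$ and $t$. The character $\psi$ takes the value $1+\pi(S_j)$. For these $n$, choose $st$ pairs by Lemma \ref{lem:span}, and let $F_n'$ be the extension given by Proposition \ref{prop:rec}. For the other $n$, use Remark \ref{rem:enlarge}. We obtain an enlargement with new variables $S_1',\dots,S_{st}'$. After replacing its patched matrix $A'$ by an equivalent one, we may assume that $A'=A$ at $S'=0$. We extend $\pi$ by $\pi(S_l')=0$.

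The target of the Petri map has dimension $st$. It suffices to show that the map is injective on the $st$ new coordinates. Suppose that it is not, and choose $c\in\OO^{st}$ in its kernel with $c\not\equiv0\pmod u$. The lower right block of
\[P=\sum_lc_l\,\pi\bigl(\partial A'/\partial S_l'\bigr)\]
is then zero.

Make $B[\varepsilon]$ an algebra over $\RR[[S']]$ by $S_l'\mapsto c_l\varepsilon$. Then $A'\otimes B[\varepsilon]=\pi(A)+\varepsilon P$, and the corresponding Galois module is $M_\chi$ with $\chi=\sum c_l\chi_l$. If $v=(v_1,v_2)$ lies in $\ker(A\otimes B)$, then $u^fv_1=0$, so $Pu^fv$ lies in the image of $A\otimes B$. Hence $u^fv$ lifts to the kernel of $\pi(A)+\varepsilon P$.

By \eqref{eq:patch} and the naturality in Proposition \ref{prop:pres}, for $\UU$-many $n$ every class $u^fx_i$ lifts to $H^1_\FF(K,M_\chi)$. For such an $n$, Proposition \ref{prop:rec} gives
\[u^f\sum_lc_l\,\omega(\sigma_l,\rho_l)=0.\]
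The square matrix with columns $\omega(\sigma_l,\rho_l)$ has cokernel killed by $u^{3e}$. By its Smith normal form, its kernel is also killed by $u^{3e}$. So $u^{3e+f}c=0$ in $B^{st}$, which contradicts the choice of $N$ and $c$.
\end{proof}

We return to a general ring $R$.

\begin{definition}
A horizontal extension is \emph{ample} for $(T,\FF)$ if
\[\codim\NN(A\otimes_Rk)>(a+1)(a+1+r).\]
\end{definition}

By Lemma \ref{lem:N}, this condition depends only on the reductions of $T$ and $\FF$, and it is inherited by enlargements.

\begin{theorem}\label{th:ample}
For every integer $c$, every horizontal extension has an enlargement such that $\codim\NN(A\otimes_Rk)\geq c$. In particular, it has an ample enlargement.
\end{theorem}

\begin{proof}
We may take $R=k$. By Remark \ref{rem:enlarge}, we may assume that the given extension has rank $m\geq c$. To an enlargement with patched matrix $A'$, attach the closed set
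\[\NN(A')\cap\Spec k[[S_1,\dots,S_m]].\]
The ambient space is noetherian, so we can choose an enlargement for which this set is minimal.

Suppose that the set has positive dimension. It then contains a prime with one-dimensional quotient. By Proposition \ref{prop:point}, a further enlargement is versal at that prime. By Lemma \ref{lem:N}(iii), its closed set is strictly smaller, which is a contradiction.

So the set contains at most the closed point. If the enlargement has rank $m+d$, it follows that $\dim\NN(A')\leq d$. Hence $\codim\NN(A')\geq m$.
\end{proof}

\section{The structure of the Selmer module}\label{sec:main}

Fix an ample extension. By Lemma \ref{lem:N}(ii), the results of \S\ref{sec:alg} apply both to $A$ and to $A\otimes_Rk$.

\begin{theorem}\label{th:BN}
For $0\leq i<a$, the ideal $\Fitt^i_\RR(\bX)$ is prime of height $(i+1)(i+1+r)$. The ring $\RR/\Fitt^i_\RR(\bX)$ is flat over $R$. Both this ring and its reduction modulo $\m$ are normal Cohen--Macaulay domains.
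\end{theorem}

\begin{proof}
Everything except flatness is Proposition \ref{prop:fitt}(i), over $R$ and over $k$. The ring is Cohen--Macaulay of dimension $\dim R+m-h_i$, and its closed fibre has dimension $m-h_i$. As $R$ is regular, this implies flatness \cite[Theorem 23.1]{Mat}.
\end{proof}

For the rest of this section let $r=0$, and let $\LL$ be a generator of $\Fitt^0_\RR(\bX)=(\det A)$.

\begin{theorem}\label{th:RK}
Suppose that $X\neq0$. Then $\LL$ is prime in $\RR$, and its reduction is prime in $k[[S_1,\dots,S_m]]$. Let $J_i$ be the ideal generated by the partial derivatives of $\LL$ in the variables $S_j$ of order at most $i$. Then $a$ is the least $i$ such that no prime of height $(i+1)^2$ or less contains $J_i$. For $i<a$ there is exactly one such prime, and its image under $S_j\mapsto0$ is $\Fitt^i_R(X)$.
\end{theorem}

\begin{proof}
We have $J_i=\DD^i(\Fitt^0_\RR(\bX))$, and Fitting ideals commute with base change. Apply Theorem \ref{th:BN} and Proposition \ref{prop:fitt}(ii).
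\end{proof}

\begin{theorem}\label{th:torelli}
Suppose that $a\geq2$. Then $\Cl(\RR/(\LL))\cong\Z$, with generators $\bX$ and $\Ext^1_\RR(\bX,\RR)$. Setting $S=0$ in these two modules gives $X$ and $\coker A_K^{\mathsf t}$; the latter is $\Ext^1_R(X,R)$ if $X$ is torsion. Every square matrix of size at least two, with entries in the maximal ideal of $\RR$ and determinant $\LL$, is equivalent to $A$ or to $A^{\mathsf t}$.
\end{theorem}

\begin{proof}
This follows from Proposition \ref{prop:cl} and the uniqueness of minimal presentations, since the value of $A$ at $S=0$ is equivalent to $A_K$.
\end{proof}

If $a\leq1$, we simply have $\bX\cong\RR/(\LL)$. The patched statements also have consequences over the fields $F_n$ themselves.

\begin{corollary}\label{cor:finite}
Suppose that $X\neq0$. Let $\theta_n\in R[\Gal(F_n/K)]$ be elements whose limit along $\UU$ generates $(\LL)$; for example, $\theta_n$ may be a generator of $\Fitt^0(X_{F_n})$. Fix $N\geq1$. The following statements hold for $\UU$-many $n$.
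\begin{enumerate}
\item[(i)] $\theta_n$ is not a product of two non-units.
\item[(ii)] Let $P$ be any square matrix of size at least two, with entries in the maximal ideal of $R[\Gal(F_n/K)]$ and determinant $\theta_n$. Then the image of $P$ or of $P^{\mathsf t}$ over $R/\m^N$ presents $X/\m^NX$.
\end{enumerate}
\end{corollary}

\begin{proof}
Factorisations for $\UU$-many $n$ would converge to a factorisation of $\LL$ into non-units. This proves (i).

Suppose that (ii) fails for $\UU$-many $n$, and choose a counterexample $P_n$ for each. Since $\LL\neq0$, it lies outside some power of the maximal ideal, and the same power works for $\UU$-many $\theta_n$. This bounds the size of $P_n$, so the size is constant for $\UU$-many $n$. Theorem \ref{th:torelli} now applies to $\lim_\UU P_n$, as Proposition \ref{prop:cl}(ii) forces $a\geq2$. This limit agrees with $P_n$ over $R/\m^N$ for $\UU$-many $n$, which is a contradiction.
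\end{proof}

\section{Applications}\label{sec:app}

\subsection{Elliptic curves}\label{sec:ec}

Let $E/\Q$ be an elliptic curve and let $p\geq5$. We assume the following.
\begin{itemize}
\item[(E1)] $E$ has good ordinary reduction at $p$, and $a_p\not\equiv1\pmod p$.
\item[(E2)] The representation $G_\Q\to\mathrm{Aut}(E[p])$ is surjective.
\item[(E3)] No Tamagawa number of $E$ is divisible by $p$.
\end{itemize}

Let $\Q_\infty$ be the cyclotomic $\Z_p$-extension of $\Q$, let $R=\Lambda=\Z_p[[\Gal(\Q_\infty/\Q)]]$, and let $T=T_pE\otimes\Lambda$. Here we twist by the inverses of the tautological characters, so that Shapiro's lemma is equivariant. This changes nothing in the previous sections. Assumption (Irr) follows from (E2), with $\tau$ acting on $E[p]$ by $-1$.

Define $\FF$ by the ordinary line at $p$ and by the unramified conditions at the bad primes. Define $\FF^p$ in the same way, but with $T^+=T$ at $p$. Both are cartesian, by (E1), (E3) and Example \ref{ex:cart}. The reduction of $\FF$ is the self-dual Kummer structure on $E[p]$. So $\FF$ has core rank $0$, with $a=\dim\Sel_p(E/\Q)$, and $\FF^p$ has core rank $1$. For an admissible $F$, the two Selmer modules are
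\[X_F=\Sel_{p^\infty}(E/F\Q_\infty)^\vee,\qquad X_F^0=\Sel_0(E/F\Q_\infty)^\vee,\]
where $\Sel_0$ is the fine Selmer group.

Let $\theta_F\in\Lambda[\Gal(F/\Q)]$ be the equivariant $p$-adic $L$-function of $E$ over $F\Q_\infty$. It is normalised by the N\'eron period, and the Euler factors at the primes ramified in $F$ are removed. We quote two theorems, both valid under (E1) and (E2).
\begin{itemize}
\item[(K)] (Kato \cite{Kato}, in the equivariant form of Kataoka \cite{Kat}.) The Coleman map identifies the singular quotient of the semi-local Iwasawa cohomology of $T_pE$ at $p$ with $\Lambda[\Gal(F/\Q)]$. It sends the Beilinson--Kato class, which lies in the global Iwasawa cohomology of $T_pE$ over $F\Q_\infty$, to $\theta_F$.
\item[(MC)] The element $\theta_\Q$ is non-zero \cite{Roh} and generates the characteristic ideal of $X$ \cite{Kato,SU,BCS}.
\end{itemize}

By two applications of Theorem \ref{th:ample}, every horizontal extension has an enlargement which is ample for both $\FF$ and $\FF^p$.

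\begin{theorem}\label{th:ec}
Assume (E1)--(E3). Let $\bF$ be ample for $\FF$ and $\FF^p$, and put $\btheta=\lim_\UU\theta_{F_n}\in\Lambda[[S_1,\dots,S_m]]$. Then $\btheta$ generates $\Fitt^0_\RR(\bX)$. Consequently:
\begin{enumerate}
\item[(i)] If $\Sel_p(E/\Q)\neq0$, then $\btheta$ is prime, and so are its images in $\Z_p[[S_1,\dots,S_m]]$ and $\F_p[[S_1,\dots,S_m]]$. For $\UU$-many $n$, the element $\theta_{F_n}$ is irreducible in $\Lambda[\Gal(F_n/\Q)]$.
\item[(ii)] The derivatives of $\btheta$ determine all the Fitting ideals of $\Sel_{p^\infty}(E/\Q_\infty)^\vee$, as in Theorem \ref{th:RK}.
\item[(iii)] If $\dim\Sel_p(E/\Q)\geq2$, then $\RR/(\btheta)$ is a normal domain with class group $\Z$. Its two generators specialise at $S=0$ to $X=\Sel_{p^\infty}(E/\Q_\infty)^\vee$ and to $\Ext^1_\Lambda(X,\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $\LL$ divides $\btheta$. This is clear if $a=0$, so let $a\geq1$. By (K) and global duality, $\theta_F$ annihilates the kernel of the surjection $X_F\to X_F^0$. Hence $\theta_F\Fitt^0(X_F^0)$ annihilates $X_F$. Passing to the limit, $\btheta\Fitt^0_\RR(\bX^0)$ annihilates $\bX$, where $\bX^0$ is the patched module of $\FF^p$. This ideal is therefore contained in the prime $(\LL)$. By Theorem \ref{th:BN}, $\Fitt^0_\RR(\bX^0)$ is either the unit ideal or a prime of height two, so it is not contained in $(\LL)$. Thus $\btheta=g\LL$ for some $g\in\RR$.

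Now set $S=0$. The Euler factor at a silent prime $q$ is congruent to $2-a_q$ modulo the maximal ideal of $\Lambda$, so it is a unit. Hence $\btheta(0)$ is a unit multiple of $\theta_\Q$. On the other hand, $\LL(0)$ generates the characteristic ideal of $X$. By (MC), $g(0)$ is a unit, and so is $g$.

The consequences follow from Theorems \ref{th:RK} and \ref{th:torelli} and Corollary \ref{cor:finite}. For the image in $\Z_p[[S_1,\dots,S_m]]$, apply Theorem \ref{th:RK} to $T_pE$, for which $\bF$ is also ample.
\end{proof}

No hypothesis is made on the $\mu$-invariant, on the rank of $E$, or on the finiteness of its Tate--Shafarevich group.

\subsection{Other representations}

Condition (T2) holds whenever an element of $G_{K(\mu_{p^\infty})}$ acts on $\Tb$ by a scalar different from $1$. Theorems \ref{th:BN}--\ref{th:torelli} therefore apply, subject to (T1) and to the local hypotheses of Example \ref{ex:cart}, to Rankin--Selberg convolutions and to abelian varieties with such a scalar. They hold over any number field, along any $\Z_p^d$-extension, and over Hida families with regular coefficient rings. In each of these cases, an equivariant main conjecture over the fields $F_n$ allows one to replace $\LL$ by the patched analytic $p$-adic $L$-function.

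\end{document}
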